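\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}

\title{Nonlinear stability of periodic traveling waves of viscous conservation laws under nonlocalized random perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a diffusively spectrally stable periodic wave of an $n\times n$ viscous conservation law on the line, with strictly hyperbolic and genuinely nonlinear Whitham system, is nonlinearly stable with high probability under small perturbations of white-noise type. The noise has constant intensity on an exponentially large region and decays only logarithmically outside it. The perturbation decays like $t^{-1/3}$ up to logarithms, and is described by $n+1$ uncoupled Burgers equations with white-noise data. There is no restriction on $n$ or on the coupling between modes. The result also holds for constant states, where it is a probabilistic viscous analog of the Glimm--Lax theorem for any number of equations. The main new step is an estimate showing that the turbulence at large scales suppresses three-wave resonance at small scales by phase mixing.
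\end{abstract}

\section{Introduction}

A periodic wave of a system of $n$ viscous conservation laws has $n+1$ neutral modes, whose slow evolution is formally governed by the Whitham system \cite{Se}. For localized perturbations, diffusive spectral stability in the sense of Schneider \cite{S} implies nonlinear stability. This was proved by Oh and Zumbrun \cite{OZ} in dimensions $d\ge3$ and by Johnson and Zumbrun \cite{JZ1,JZ2} in lower dimensions; see \cite{RW} for doubly periodic waves. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} admitted phase perturbations with integrable derivative, and showed that the viscous Whitham system describes the large-time behavior. In these results the wave number and the mean are perturbed in a localized way, and hyperbolic nonlinear effects never dominate diffusion.

An actual wave train is disturbed everywhere, and irregularly. Our main result is that \emph{spectral stability implies nonlinear stability under typical perturbations of this kind}, which lie in no $L^p$ with $p<\infty$ and generate an unbounded phase. The modulations steepen into infinitely many shocks, their Reynolds number tends to infinity, and the decay is no longer diffusive.

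For reaction--diffusion systems, de Rijk \cite{dR} and Alexopoulos and de Rijk \cite{AdR} removed all localization as long as the phase is bounded. They use the Cole--Hopf transform of a scalar modulation equation, and the extension to conservation laws is discussed as an open difficulty in \cite[Section 6.1]{A}. The difficulty is already present for constant states. Glimm and Lax \cite{GL} treated small bounded data for two genuinely nonlinear hyperbolic equations. With three or more families, however, waves of two families resonantly force a third \cite{MR}, and this can amplify small periodic data by an arbitrarily large factor \cite{JMR}. We prove that for random data the resonance remains weak at every scale and for all time.

\subsection{Equations and assumptions}

Let $\bar u$ be a nonconstant periodic traveling wave of
\begin{equation}\label{pde}
\tilde u_t+f(\tilde u)_x=\tilde u_{xx},\qquad \tilde u\in\R^n,\ x\in\R,
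\end{equation}
normalized to be stationary with period one. Let $L=\partial_x^2-\partial_x df(\bar u)$, and let $L_\xi=e^{-i\xi x}Le^{i\xi x}$, $|\xi|\le\pi$, act on periodic functions. We use the following assumptions of \cite{JNRZ}, with $f$ smooth.

(H1) $f\in C^\infty$.

(H2) Up to translation, nearby periodic waves are smoothly parametrized by their mean $\cM$ and wave number $k$.

(D1) The spectrum of $L$ lies in $\{\Re\lambda<0\}\cup\{0\}$.

(D2) The spectrum of $L_\xi$ lies in $\{\Re\lambda\le-c_0\xi^2\}$, for some $c_0>0$.

(D3) Zero is an eigenvalue of $L_0$ of algebraic multiplicity $n+1$.

\noindent This covers both the semisimple case of \cite{JZ1} and the generic case of \cite{JZ2}. With $c$ the speed and $\mathcal F$ the mean flux of a wave, the Whitham system is $\cM_t+\mathcal F_x=0$, $k_t+(kc)_x=0$. In coordinates attached to the crests it reads
\begin{equation}\label{whitham}
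(\cM/k)_t+(\mathcal F-c\cM)_x=0,\qquad (1/k)_t-c_x=0 .
\end{equation}
The following conditions, imposed at $\bar u$, are the same for both forms.

(H3) The characteristic speeds $a_1,\dots,a_{n+1}$ are distinct.

(H4) Every characteristic field is genuinely nonlinear.

\subsubsection{Random perturbations}

Given large parameters $M$ and $\Lambda_0$, set $\delta=\Lambda_0^{-M}$ and
\[
\sigma_0(x)=\max\{\Lambda_0,\lfloor\log_2(1+|x|)\rfloor\}^{-M},\qquad B(x)=\int_0^x\sigma_0\,d\mathcal W,
\]
where $\mathcal W$ is a two-sided Brownian motion in $\R^{n+1}$. Thus $\sigma_0=\delta$ for $|x|<2^{\Lambda_0}-1$. Fix an even mollifier $0\le\varrho\in C_c^\infty(-1,1)$ and a square matrix $\Gamma$. We perturb mass and phase by $(\mathsf m_0,\psi_0)=\Gamma(\varrho*B)\in\R^n\times\R$, defining the initial data by
\begin{equation}\label{data}
(1+\psi_0'(x))\,\tilde u_0(x+\psi_0(x))=\bar u(x)+\mathsf m_0'(x).
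\end{equation}
We ask that the noise excite every family.

(H5) No component of $(\mathsf m_0',\psi_0')$ in an eigenbasis of \eqref{whitham} vanishes identically.

\noindent This holds if $\Gamma$ is invertible. In the generic case $\partial_\cM c\ne0$ it also holds for nondegenerate additive noise, $\psi_0=0$.

\subsection{Main results}

Put $\Lambda(x,t)=\Lambda_0+\log(1+|x|+t)$ and $\sigma=\Lambda^{-M}$.

\begin{theorem}[Stability]\label{main}
Assume (H1)--(H5) and (D1)--(D3). Let $M$ be sufficiently large, and then $\Lambda_0$ sufficiently large. With probability at least $1-e^{-\Lambda_0}$, the solution of \eqref{pde}, \eqref{data} is global, and there is a phase $\psi$ such that $v(x,t):=\tilde u(x+\psi(x,t),t)-\bar u(x)$ satisfies
\begin{equation}\label{decay}
|v|+|\psi_x|+|\psi_t|\le C\Lambda^2\sigma^{2/3}(1+t)^{-1/3}\le C\delta^{1/2}(1+t)^{-1/3}
\end{equation}
for all $x\in\R$ and $t\ge0$.
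\end{theorem}

Write the critical eigenvalues of $L_\xi$ as $\lambda_j(\xi)=-ia_j\xi-\mu_j\xi^2+O(\xi^3)$. Let $U_j$ solve
\begin{equation}\label{burgers}
\partial_tU_j+(a_j+U_j)\partial_xU_j=\mu_j\partial_x^2U_j ,
\end{equation}
with initial data the suitably normalized $j$th component in (H5).

\begin{theorem}[Behavior]\label{main2}
There are periodic functions $V_j$ and constants $d_j$, the pairs $(V_j,d_j)$ being linearly independent, and an absolute constant $c_1>0$, with the following property. On the event of Theorem \ref{main}, for $t\ge\sigma(x,t)^{-4}$ and $R=[x-t,x+t]\times[t/2,t]$,
\[
\avg_R\Big(\Big|v-\sum_jV_jU_j\Big|^2+\Big|\psi_x+\sum_jd_jU_j\Big|^2\Big)\le C\sigma^{c_1}\min_j\avg_RU_j^2 ,
\]
and $\avg_RU_j^2\ge C^{-1}\sigma^2t^{-2/3}$. In particular, the relative error tends to zero as $t\to\infty$, and the exponent $1/3$ in \eqref{decay} is sharp.
\end{theorem}

\begin{theorem}[Constant states]\label{main3}
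Let $\bar u$ be a constant state at which $f$ is smooth, strictly hyperbolic and genuinely nonlinear. Let $\tilde u_0=\bar u+\mathsf m_0'$, where no characteristic component of $\mathsf m_0'$ vanishes identically. Then Theorems \ref{main} and \ref{main2} hold with $\psi=0$, $n$ families, and $\mu_j=1$.
\end{theorem}

\begin{remark}\upshape
Some decay of $\sigma_0$ is unavoidable. The Gaussian perturbation is unbounded unless $\sigma_0=O((\log|x|)^{-1/2})$. Our hypothesis is therefore optimal up to the value of $M$, which we do not try to make small.
\end{remark}

\subsection{Discussion and open problems}

At time $t$ the modulations have amplitude $A\approx t^{-1/3}$ and length scale $\ell=At$, as in scalar Burgers turbulence \cite{Bu,Ki}. Their shocks have width $1/A\ll\ell$. Their total variation over a domain of dependence is of order one, so the interaction of different families is not small in absolute value at any time. At scales close to $\ell$ it cancels because distinct families carry independent noise. At much smaller scales we have no probabilistic information about the true solution, and a hidden periodic component could in principle grow by resonance.

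We exclude this deterministically. Short waves ride on the large-scale turbulence, whose velocity takes a continuum of values. They therefore lose phase coherence before they can resonate. Proposition \ref{mixing} makes this quantitative. It is used twice: to propagate a one-sided H\"older bound down to the viscous scale, and to keep the solution close to \eqref{burgers}.

Several ingredients are borrowed. The modulation Ansatz and Bloch splitting come from \cite{JZ1,JNRZ}, and their use in $L^\infty$ from \cite{dR}. The reduction of the interaction to a convolution is that of \cite{MR}. Proposition \ref{mixing} uses the velocity averaging argument of \cite{GLPS}, together with the splitting into large spectrum and uniform remainder familiar from additive combinatorics \cite{GT}. The one-sided estimates are variants of those of Oleinik and Kruzhkov. Randomizing data to pass a deterministic threshold goes back to \cite{Bo,BT}.

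As in \cite{JZ1,JNRZ}, spectral stability is assumed; see \cite{BJZ} for numerical examples. We leave open the cases of linearly degenerate fields and of the inviscid limit.

\subsection{Conventions}

We fix a hierarchy $\nu\gg\theta\gg\kappa\gg\sigma$ by
\[
\theta=\nu^{1000},\qquad\kappa=\theta^{1000},\qquad\sigma=\kappa^{1000},
\]
and set
\begin{gather*}
\alpha=\Lambda^2\min\{\sigma(1+t)^{-1/4},\sigma^{2/3}(1+t)^{-1/3}\},\\
A=\Lambda^2\big((1+t)^{-1/2}+\sigma^{2/3}(1+t)^{-1/3}\big),\qquad \ell=At .
\end{gather*}
Then $\alpha\le A$, and for $t\gtrsim\sigma^{-3}$,
\begin{equation}\label{small}
A^2\ell\le\sigma,\qquad \ell^{-1}\le A\le\sigma .
\end{equation}
Constants in $\lesssim$ do not depend on $\Lambda_0,x,t$. The symbols $\la$ and $O^*$ allow a further factor $\Lambda^C$ with $C$ \emph{independent of $M$}. For $M$ large, $\nu^{1/100}$ beats every such factor that occurs.

The function $\Lambda$ changes by a bounded factor on $\{|x'-x|\lesssim t,\ \sqrt t\le t'\le t\}$. Moreover, for $s\le t$, the average of a fixed power of $\Lambda(\cdot,s)$ against a rapidly decaying kernel of width $\sqrt{1+t}$, centered within $O(t)$ of $x$, is $\lesssim$ its value at $(x,t)$. We therefore treat $\Lambda,\nu,\theta,\kappa,\sigma$ as constants within each estimate.

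We write $D_j=\partial_t+a_j\partial_x$ and $\Delta_qg=g(\cdot+q)-g$. A \emph{$j$-line} is a line of speed $a_j$. A \emph{test kernel} is a function $\zeta\in C_c^\infty$ of mean zero, and a \emph{double kernel} is a convolution of two test kernels. We write $\zeta_q=q^{-1}\zeta(\cdot/q)$ and $g_q=\zeta_q*g$. Only finitely many kernels occur, and the kernel is not displayed in $g_q$. Finally, we fix $0\le\eta\in C_c^\infty(0,1)$ of integral one, and define the backward average along $i$-lines
\[
\langle g\rangle_i(x,t)=\int\eta_w(s)\,g(x-a_is,t-s)\,ds .
\]

\section{Reduction to modulation equations}\label{s:red}

\subsection{Linearized estimates}

We use the integrated operator $\cL=\partial_x^2-df(\bar u)\partial_x$. For $\xi\ne0$, the map $\partial_x+i\xi$ conjugates $\cL_\xi$ to $L_\xi$. By continuity their spectra agree, with multiplicity, also at $\xi=0$. The kernel of $\cL_0$ contains the constants and $\bar u$. Hence, by (D3), zero is a \emph{semisimple} eigenvalue of $\cL_0$.

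The slopes of the critical eigenvalues are the Whitham speeds \cite{Se,JNRZ}. By (H3), the $\lambda_j(\xi)$ and dual right and left eigenfunctions $p_j(\xi,x)$, $\tilde p_j(\xi,x)$ are therefore analytic near $\xi=0$, and $\mu_j>0$ by (D2). We take them real at $\xi=0$, with conjugate symmetry in $\xi$, and write $p_j=p_j(0,\cdot)=\mathbf c_j+d_j\bar u$ with $\mathbf c_j$ constant.

Let $\chi_0,\chi_1$ be even cutoffs equal to one near $\xi=0$, with small support and $\chi_0\chi_1=\chi_0$. Define
\begin{align*}
P_jg(x)&=\frac1{2\pi}\iint e^{i\xi(x-y)}\chi_0(\xi)\tilde p_j(\xi,y)^*g(y)\,dy\,d\xi,\\
E_j\phi(x)&=\frac1{2\pi}\int e^{i\xi x}\chi_1(\xi)p_j(\xi,x)\hat\phi(\xi)\,d\xi ,
\end{align*}
and $\Pi=\sum E_jP_j$. These operators have rapidly decaying kernels, and $P_j\cL=\lambda_j(D)P_j$. Taylor expansion in $\xi$ gives, for periodic $h$,
\begin{equation}\label{PE}
P_j(hg)=(\tilde p_j(0),h)_{L^2(0,1)}\,g+O(g'),\qquad E_j\phi=p_j\phi+p_j^1\phi'+O(\phi''),
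\end{equation}
where $p_j^1$ is periodic and the remainders are averages against rapidly decaying kernels.

We use two standard consequences of (D1)--(D3), obtained by integrating by parts in $\xi$ in the Bloch representation; compare \cite{JZ1,dR}. First, $e^{t\cL}(1-\Pi)$ has an exponentially decaying, spatially localized kernel, with the usual parabolic smoothing. It annihilates each $p_j$. Second, the kernel $K_j(t)$ of $\chi_1(D)e^{t\lambda_j(D)}$ satisfies, for all $k,N$,
\begin{equation}\label{K}
|\partial_x^kK_j|\lesssim(1+t)^{-(k+1)/2}\Big(1+\frac{|x-a_jt|}{\sqrt{1+t}}\Big)^{-N}.
\end{equation}
For $t\ge1$, it differs from the heat kernel $K_j^0(t)$ of $D_j-\mu_j\partial_x^2$ by a kernel of mean zero that is smaller by a factor $t^{-1/2}$.

\subsection{Nonlinear perturbation equations}

Define $\Phi_j^0$ by $\mathsf m_0-\psi_0\bar u=\sum\Phi_j^0p_j$. Each $\Phi_j^0$ is a fixed linear combination of the components of $\varrho*B$, and $\psi_0=-\sum d_j\Phi_j^0$. The variance of $B$ over $[x-r,x+r]$ is $\lesssim r\sigma(x,r)^2$. Gaussian tail bounds, summed over integers $x$ and dyadic $r$, show that outside an event of probability $e^{-c\Lambda_0^2}$,
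\begin{equation}\label{P1}
\osc_{[x-r,x+r]}B\lesssim(\Lambda\sigma)(x,r)\,\sqrt r\qquad\text{for all }x\in\R,\ r\ge1 .
\end{equation}
We assume this from now on.

Let $\bar{\mathcal U}'=\bar u$. Let $\mathcal U$ satisfy $\mathcal U_x=\tilde u$, $\mathcal U_t=\tilde u_x-f(\tilde u)+f(\bar u)-\bar u'$ and $\mathcal U(x+\psi_0,0)=\bar{\mathcal U}+\mathsf m_0$; note that $f(\bar u)-\bar u'$ is constant. Set
\[
z=\mathcal U(x+\psi,t)-\bar{\mathcal U}-\psi\bar u,\qquad \phi_j=P_jz,\qquad u_j=\partial_x\phi_j ,
\]
and fix $\psi$ at each time by the constraint $\psi=-\sum d_j\phi_j$. The derivative of $z$ with respect to $\psi$ is multiplication by $v$. Hence the implicit function theorem continues $\psi$ as long as $v$ is small. By \eqref{PE} and \eqref{P1}, $\psi_0$ satisfies the constraint up to $O(\Lambda\sigma)$. By contraction, at $t=0$,
\begin{equation}\label{init}
\psi-\psi_0,\qquad z-\sum\Phi_j^0p_j,\qquad\phi_j-\Phi_j^0\qquad\text{are }O(\Lambda\sigma),
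\end{equation}
together with their derivatives.

Since $z_x=(1+\psi_x)v-\psi\bar u'$, a direct computation gives $z_t-\cL z=\cN$, where
\begin{multline*}
\cN=-\big(f(\bar u+v)-f(\bar u)-df(\bar u)v\big)+\psi_x\,df(\bar u)v+\psi_tv\\
+\frac{\bar u'\psi_x^2-\psi_xv_x}{1+\psi_x}-(\psi_xv)_x .
\end{multline*}
The constraint gives
\begin{equation}\label{v}
\psi_x=-\sum d_ju_j,\qquad(1+\psi_x)v=\sum p_ju_j+\partial_x\Big(z-\sum p_j\phi_j\Big).
\end{equation}
Our first bootstrap hypothesis, for $x\in\R$ and $0\le t\le T$, is
\begin{equation}
|u_j|\le\alpha,\qquad|v|+|\psi_t|\le\Lambda\alpha .\tag{B1}
\end{equation}

\begin{proposition}\label{reduction}
Assume (B1). Then $|v|+|\psi_t|\lesssim\alpha$, and $v=\sum V_ju_j+O^*(\alpha A)$ with $V_j=p_j+(p_j^1)'$. Moreover $|\partial_xu_j|\la\alpha A$, $|\partial_x^2u_j|\la\alpha A^2$, and
\begin{equation}\label{HJ}
D_i\phi_i-\mu_i\partial_x^2\phi_i+\sum_{k,l}\beta^i_{kl}u_ku_l=r_i,\qquad|r_i|+|\partial_xr_i|\la A^3,
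\end{equation}
with constants $\beta^i_{kl}=\beta^i_{lk}$ and $\beta^i_{ii}\neq0$. There is $C_0$, independent of $M$, such that $|u_j|\lesssim\alpha/\Lambda$ for $t\le\Lambda^{-C_0}\sigma^{-4}$.
\end{proposition}

\begin{proof}
On a unit parabolic cylinder, $\tilde u$ and a fixed translate of $\bar u$ are solutions of \eqref{pde} that differ by $O^*(\alpha)$. Parabolic regularity bounds the derivatives of their difference by $O^*(\alpha)$. Since $\psi$ is band-limited, $v,\psi_x,\psi_t$ are $O^*(\alpha)$ in $C^3_{\rm loc}$, and $\cN=O^*(\alpha^2)$ in $C^2_{\rm loc}$. Duhamel's formula and \eqref{init} then give $(1-\Pi)z=O(\Lambda\sigma e^{-ct})+O^*(\alpha^2)$ in $C^2_{\rm loc}$. Together with \eqref{PE}, \eqref{v} and
\begin{equation}\label{phi}
\partial_t\phi_j=\lambda_j(D)\phi_j+P_j\cN ,
\end{equation}
this yields $|v|+|\psi_t|\lesssim\alpha$.

Apply Duhamel's formula to \eqref{phi} over a time $A^{-2}$. By \eqref{K} we get $|\partial_xu_j|\la\alpha A$; for $t\le1$ this follows from band-limitation. Then \eqref{PE} and \eqref{v} give the expansion of $v$, in $C^1_{\rm loc}$, and $\psi_t=\sum d_ja_ju_j+O^*(\alpha A)$. So $\cN$ is a quadratic form in the $u_j$ with periodic coefficients, up to $O^*(\alpha^2A)$. By \eqref{PE},
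\[
P_i\cN=-\sum\beta^i_{kl}u_ku_l+O^*(\alpha^2A).
\]
Inserting this in the same Duhamel formula gives $|\partial_x^2u_j|\la\alpha A^2$. Expanding $\lambda_i$ now gives \eqref{HJ}. The bound on $\partial_xr_i$ holds because $r_i$ is band-limited.

To identify $\beta$, apply the same expansion to an exact nearby wave, with $\alpha$ and $A$ equal to its distance from $\bar u$. Then $\psi=(1/k-1)x+ct+\mathrm{const}$ satisfies the constraint. Up to a periodic function, $\mathcal U(x+\psi,t)-\bar{\mathcal U}$ equals $(\cM/k-\bar\cM)x-(\mathcal F-c\cM-\bar{\mathcal F})t$. The $\phi_j$ are thus affine, and $(u_j)$ and $(-\partial_t\phi_j)$ are the images of the densities and fluxes of \eqref{whitham}, centered at $\bar u$, under one linear isomorphism. In these coordinates the flux is $a_iu_i+\sum\beta^i_{kl}u_ku_l+O(|u|^3)$. So (H4) says that $\beta^i_{ii}\ne0$, and (H5) says that $\Phi_j^0\not\equiv0$.

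Finally, Duhamel's formula from $t=0$, with \eqref{K} and \eqref{P1}, gives $|u_j|\lesssim\Lambda\sigma(1+t)^{-1/4}+\Lambda^C\sigma^2$. This proves the last assertion.
\end{proof}

We rescale $p_i$ so that $\beta^i_{ii}=1/2$. We note that
\begin{equation}\label{freeze}
D_j\phi_j=O^*(A^2),\qquad D_ju_j=O^*(A^3).
\end{equation}

\section{Estimates for Burgers turbulence}

Let $\Phi_j$ solve $D_j\Phi_j+\frac12(\partial_x\Phi_j)^2=\mu_j\partial_x^2\Phi_j$ with data $\Phi_j^0$. Set $U_j=\partial_x\Phi_j$, $\eps_j=\phi_j-\Phi_j$ and $e_j=u_j-U_j$.

By the Cole--Hopf formula, $U_j(x,t)$ is the mean of $r/t$ for the weight
\[
\exp\Big(-\frac{r^2}{4\mu_jt}-\frac{\Phi_j^0(x-a_jt-r)}{2\mu_j}\Big).
\]
If $\Lambda\sigma t^{1/4}\le1$, expansion of the exponential and \eqref{P1} give $|U_j|\lesssim\Lambda\sigma(1+t)^{-1/4}$. Otherwise the weight is concentrated on $|r|\lesssim(\Lambda\sigma t)^{2/3}$. With Oleinik's inequality, we obtain
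\begin{equation}\label{U}
|U_j|\lesssim\alpha/\Lambda,\qquad\partial_xU_j\le1/t .
\end{equation}
Thus $U_j$ has variation $\lesssim A$ on intervals of length $\ell$. It satisfies the same derivative bounds as $u_j$. Restricting the weight to $|r|\le\ell$ defines a function $U_j^{\rm loc}$, with $|U_j^{\rm loc}|\le A$ and $U_j-U_j^{\rm loc}=O(e^{-\Lambda^2})$.

By Duhamel's formula, under (B1) both $\phi_j$ and $\Phi_j$ differ from $K_j^0(t)*\Phi_j^0$ by $O^*(\sigma+\int_0^t\alpha^2\,ds)$. Therefore, for $t\ge1$,
\begin{equation}\label{crude}
|\eps_j|\la\sigma+\sigma^{4/3}t^{1/3},\qquad|\phi_j(x,t)-\Phi_j^0(x-a_jt)|\la A\ell .
\end{equation}

The remaining probabilistic input concerns the $U_j$ alone. Let $\ell_1=\nu^4\ell$ and $X_\pm(y)=(\varrho_{\ell_1}*U_j)(y\pm2\ell_1,t)$. Let $\Theta\in C_c^\infty(-1,1)$ be nonnegative with $\sum_{m\in\mathbb Z}\Theta(\cdot-m)=1$. Let $\Theta_0$ be a cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$. Define the partition of unity
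\[
\pi_m=\Theta\Big(\frac{X_-}{\nu A}-m\Big)\Theta_0\Big(\frac{X_--X_+}{\nu A}\Big),\qquad\pi_*=1-\sum_m\pi_m .
\]
Here $\pi_m$ selects the places where $U_j$ is close to $m\nu A$, and $\pi_*$ selects the shocks. The functions
\[
g_m=\Theta_0\Big(\frac{X_-}{\nu A}-m\Big),\qquad g_*=1-\Theta_0\Big(\frac{2(X_--X_+)}{\nu A}\Big)
\]
equal one on the supports of $\pi_m$ and $\pi_*$ respectively.

\begin{lemma}\label{random}
Outside an event of probability $e^{-c\Lambda_0^2}$, the following hold whenever $t\gtrsim\sigma^{-3}$, $\kappa^2A^{-2}\le w\le\kappa^{1/2}t$ and $1\le q\le\theta^{-30}\ell$. Here $\chi$ is a fixed cutoff, translated to any point and dilated to scale $w$.

(i) The Fourier transform of $\chi U_{j,q}$ is $O(\sigma^{1/3}Aw)$.

(ii) For distinct $i,k,l$, we have $|\langle U_{k,q}U_{l,q}\rangle_i|\lesssim\sigma^{1/3}A^2$.

(iii) If $t\gtrsim\sigma^{-4}$, each of $\chi g_m$ and $\chi g_*$ is the sum of a function with values in $[0,\Lambda^C\nu]$ and a function with Fourier transform $O(\sigma^{1/3}w)$.
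\end{lemma}

\begin{proof}
Fix the parameters and replace $U_j$ by $U_j^{\rm loc}$. Each $g$ among $U_{j,q}/A$, $g_m$, $g_*$ is then a bounded field with range of dependence $R\lesssim\ell+q$. For deterministic $|F|\le1$ supported in an interval of length $O(w)$, apply Hoeffding's inequality to alternate blocks of length $R$:
\[
\mathbb P\Big(\Big|\int F\,(g-\mathbb Eg)\Big|>\Lambda\sqrt{Rw}\Big)\lesssim e^{-c\Lambda^2}.
\]
By \eqref{small}, $\Lambda\sqrt{Rw}\le\sigma^{1/3}w$.

The field $g$ is stationary except where it depends on the noise near a jump of $\sigma_0$. In our interval these exceptional places have total length $O(\Lambda R)$, which is negligible. Elsewhere $\mathbb EU_{j,q}=0$. Taking $F=\chi e^{-i\xi y}$ gives (i). In (ii), the two factors depend on the noise in intervals of length $O(w)$ about $x-a_kt$ and $x-a_lt$, which are disjoint. We condition on one factor and apply the same argument along the $i$-line.

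For (iii), it remains to show that $\mathbb Eg_m$ and $\mathbb Eg_*$ are $\la\nu$ when the noise has constant intensity comparable to $\sigma$. Stationarity and \eqref{U} give $\mathbb E|X_--X_+|\lesssim\ell_1/t$, so $\mathbb Eg_*\lesssim\nu^3$. Next, add a constant $s\in[0,A\Lambda^{-4}]$ to the initial velocity. By Galilean invariance and stationarity, this translates the law of $X_-$ by $s$. The localized variable sees only an interval of length $O(\ell)$. There the change is a Cameron--Martin shift of norm $\lesssim s\sqrt\ell/\sigma\lesssim1/\Lambda$, because $t\gtrsim\sigma^{-4}$. Its density is at least $1/2$ outside an event of probability $e^{-c\Lambda^2}$. Hence
\[
\mathbb P(|X_--m\nu A|\le2\nu A)\le2\,\mathbb P(|X_-+s-m\nu A|\le3\nu A)+Ce^{-c\Lambda^2}.
\]
Averaging in $s$ bounds the left side by $C\Lambda^4\nu$.

Frequencies $|\xi|\ge e^{C\Lambda}$ are handled by integration by parts. In the remaining range, all quantities are Lipschitz in their parameters with constant $e^{C\Lambda}$. A net of $e^{C\Lambda}$ parameter values near each integer point $(x,t)$ therefore suffices, and $\sum_{x,t}e^{C\Lambda-c\Lambda^2}\le e^{-c'\Lambda_0^2}$.
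\end{proof}

We fix a realization satisfying \eqref{P1} and Lemma \ref{random}. The rest of the proof is deterministic.

\section{Refined estimates along characteristics}

\subsection{Bootstrap hypotheses and moduli of continuity}

Put
\[
b(q)=A\min\{1,q/\ell\}^{1/4},\qquad o(x,t)=\max_j\osc_{[x-\ell,x+\ell]}\eps_j(\cdot,t).
\]
In addition to (B1) we assume, wherever $\sigma^{-3}\le t\le T$,
\begin{gather}
\Delta_qu_j\le b(q)\quad\text{for }0<q\le\ell,\tag{B2}\\
o\le\theta^{1/20}A\ell,\tag{B3}\\
\avg_{[x-t,x+t]\times[t/2,t]}\big(|e|^2+Ao/\ell\big)\le\theta A^2 .\tag{B4}
\end{gather}
This section and the next concern times $\theta^{13}\sigma^{-4}\le t\le T$. By \eqref{small},
\begin{equation}\label{blow}
A^3\le\sigma^{1/2}b(q)^2\qquad\text{for }q\ge1 .
\end{equation}
Let $\omega_j(q;x,t)$ be the root mean square of $\Delta_qu_j(\cdot,t)$ on $[x-\ell,x+\ell]$.

\begin{lemma}\label{moduli}
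(i) For $q\le\ell$,
\[
\omega_j(q)\lesssim\sum_{2^kq\le\ell}2^{-k/2}\Big(\avg_{[x-4\ell,x+4\ell]}(\Delta_{2^kq}u_j)_+^2\Big)^{1/2}+A\sqrt{q/\ell}\lesssim b(q).
\]
(ii) For $1\le q\le\nu/A$, we have $\omega_j(q)^2\lesssim\nu^{1/2}b(q)^2$.

(iii) Let $S$ be a segment of an $i$-line, $i\ne j$, of duration between $\ell$ and $t/2$. Let $S'$ be $S$ extended backward by a time $\ell$. Then
\[
\avg_S|\Delta_qu_j|^2\lesssim\avg_{S'}\omega_j(q)^2+\sigma^{1/3}b(q)^2\lesssim b(q)^2 .
\]
The same bounds hold for $U_j$.
\end{lemma}

\begin{proof}
(i) Let $P_q,N_q$ be the positive and negative parts of $\Delta_qu_j$. Then
\[
N_q+N_q(\cdot+q)\le N_{2q}+P_q+P_q(\cdot+q).
\]
Squaring and integrating gives $\sqrt2\,\|N_q\|_{L^2(I)}\le\|N_{2q}\|_{L^2(I')}+2\|P_q\|_{L^2(I')}$, where $I'$ is $I$ enlarged by $q$ on each side. Iterate until the scale reaches $\ell$, and use (B1) and (B2).

(ii) Apply Duhamel's formula for $D_j-\mu_j\partial_x^2$ over a time $q^2/\nu$. By (i), $\Delta_q$ of the free term has root mean square $\lesssim\nu^{1/2}b(q/\sqrt\nu)=\nu^{3/8}b(q)$. The flux contributes $\lesssim q\nu^{-1/2}(Ab(q)+\Lambda^CA^3)\lesssim\nu^{1/2}b(q)$.

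(iii) For $q\le1$, use $|\Delta_qu_j|\la A^2q$. Otherwise $g=\Delta_qu_j$ solves $D_jg-\mu_jg_{xx}=-F_x$, where $F=\Delta_q(\sum\beta^j_{kl}u_ku_l-r_j)$ has root mean square $\lesssim Ab(q)$. Take a piece of $S$ of duration $\ell/C$. Integrate the equation against $g$, times a cutoff of width $\ell$ moving with speed $a_j$, over the side of the line from which $j$-lines arrive. The outgoing flux gives $\frac12|a_i-a_j|\int g^2$ over the piece. It is bounded by
\[
C\ell\,\omega_j(q)^2+C\iint(F^2+g^2/\ell^2)+C\int|g|(|g_x|+|F|),
\]
with $\omega_j$ taken at the start of the piece. By \eqref{small} and \eqref{blow}, the last two terms are $\lesssim\ell\sigma^{1/3}b(q)^2$. Now average over pieces.
\end{proof}

\subsection{Normal form in a strip}

Fix $i$, a point $(x_0,t_1)$, and $J=[t_1-\tau,t_1]$ with $t_1-\tau\ge\theta^6t_1$. Let $y=x-x_0-a_i(t-t_1)$, and let $\bar A$ be the maximum of $A$ on the axis $y=0$, $t\in J$. We assume $\tau\ge\bar A^{-2}$. The \emph{strip} is $\{|y|\le2\rho\}\times J$, where $\rho=\Lambda^2\bar A\tau$. Unmarked $A,\ell$ refer to $(x_0,t_1)$.

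For $k\ne i$, let $\gamma_k=1/(a_k-a_i)$. Let $h_k(s)$ be the value of $u_k$ on the axis at time $s\le t_1$. For $s>t_1$, use instead the value at time $t_1$ on the $k$-line that meets the axis at time $s$. By \eqref{freeze},
\begin{equation}\label{frozen}
u_k(y,t)=h_k(t-\gamma_ky)+O^*(\bar A^3|y|),\qquad|h_k'|\la\bar A^2 .
\end{equation}
Lemma \ref{moduli} thus controls the increments of $h_k$. Also, $\int_Ih_k$ is an increment of $\phi_k/(a_i-a_k)$ up to $O^*(\bar A^2|I|)$. So \eqref{P1} and \eqref{crude} give
\begin{equation}\label{mean}
\Big|\int_Ih_k\Big|\la A\sqrt{\ell|I|}\qquad\text{for }\ell\le|I|\lesssim t_1 .
\end{equation}

A term $\partial_tR$ in \eqref{HJ} is removed by adding the \emph{corrector} $R$ to $\phi_i$. If $|R_y|\lesssim\bar A$, this costs $O(\bar A|R_y|+|R_{yy}|)$. Functions of $t$ alone cost nothing.

\begin{lemma}\label{NF}
Let $Q=\sigma^{-1/2}\ell$. There are functions $H,R$ on the strip, with $|H_y|+|H_t|\lesssim\bar A$, $|H|\lesssim\bar A\tau$, $|H|\la\sigma^{1/2}\ell$ and $|H_{yy}|+|R_y|\la\bar A^2$, for which the following holds. As a function of $Y=y-H$ and $t$, $\tilde\phi=\phi_i+R$ solves
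\begin{equation}\label{nf}
\tilde\phi_t+\tfrac12\tilde\phi_Y^2-\mu_i\tilde\phi_{YY}=-\int_1^QG_q\,\frac{dq}q+O^*\Big(\bar A^3+\bar A^4\rho+\frac{\bar A^2\rho}Q\Big).
\end{equation}
Here $G_q$ is a linear combination of products $h_{k,q}(t-\gamma_ky)\,h_{l,q}(t-\gamma_ly)$, with $i,k,l$ distinct, formed with double kernels.
\end{lemma}

\begin{proof}
Insert \eqref{frozen} in \eqref{HJ}. A term $h_k^2(t-\gamma_ky)$ is removed by the corrector $\int^{t-\gamma_ky}h_k^2$.

Next consider $G=h_k(t-\gamma_ky)h_l(t-\gamma_ly)$ with $k\ne l$. For test kernels $\zeta^1,\zeta^2$,
\[
\zeta^1_q*\zeta^2_q*G=\iint\zeta_q^1(r_1)\zeta_q^2(r_2)\,G(y-r_1-r_2,t)\,dr_1dr_2 .
\]
Replacing $t$ by $t-\gamma_lr_1-\gamma_kr_2$ makes the integral factor. Thus
\begin{equation}\label{factor}
\zeta^1_q*\zeta^2_q*G=h_{k,q}(t-\gamma_ky)\,h_{l,q}(t-\gamma_ly)+\partial_tR_q ,
\end{equation}
where the new kernels are dilates of $\zeta^1,\zeta^2$ by $\pm(\gamma_l-\gamma_k)$, and
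\[
R_q=\iint\zeta^1_q(r_1)\zeta^2_q(r_2)\int_{-\gamma_lr_1-\gamma_kr_2}^0G(y-r_1-r_2,t+s)\,ds\,dr_1dr_2 .
\]
We have $|R_q|\lesssim\bar A^2q$. Substituting $r_1\to r_1+y$ before differentiating gives $|\partial_yR_q|\lesssim\bar A^2$. Placing one derivative on $G$ gives $|\partial_y^2R_q|\la\bar A^3$.

Take $\zeta^1=\zeta^2=\zeta$, a multiple of the double kernel $\varrho'*\varrho'$, and use Calder\'on's formula
\[
G=S_Q*G+\int_1^Q\zeta_q*\zeta_q*G\,\frac{dq}q+(G-S_1*G).
\]
Here $S$ is a smooth compactly supported kernel of integral one. The last term is $O^*(\bar A^3)$. The first is a function of $t$ up to $O(\bar A^2\rho/Q)$. To the middle term apply \eqref{factor}, noting that $\log Q\lesssim\Lambda$.

There remains the drift $2\sum_{k\ne i}\beta^i_{ik}h_k(t-\gamma_ky)\,\partial_y\phi_i$. It is removed, with error $O^*(\bar A^3)$, by the change of variable with $H=2\sum_{k\ne i}\beta^i_{ik}\int_{t_1-\tau}^{t-\gamma_ky}h_k$. The bounds on $H$ follow from \eqref{frozen} and \eqref{mean}.
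\end{proof}

We shall also replace some of the $G_q$ by $\bar G_q=\eta_w*_tG_q$, where $w\ge\ell$. The corrector for this is $R_q'=\int_0^w(\int_s^w\eta_w)\,G_q(t-s)\,ds$. By Lemma \ref{moduli}(iii), for $k=0,1,2$,
\begin{equation}\label{moll}
|\partial_y^k\bar G_q|\lesssim b(q)^2q^{-k},\qquad|\partial_y^kR_q'|\lesssim w\,b(q)^2q^{-k}.
\end{equation}
By \eqref{frozen}, $\bar G_q$ is a combination of the averages $\langle u_{k,q}u_{l,q}\rangle_i$, up to $O^*(\bar A^4(\rho+q))$. The same is true of $q\,\partial_y\bar G_q$, with other double kernels.

\begin{lemma}\label{compare}
Suppose that on $\{|Y|\le\rho\}\times J$,
\[
Z_t+pZ_Y-\mu_iZ_{YY}\le E+\sum_kF_k(s_k(Y,t)),
\]
a finite sum, where $E\ge0$ is constant, $F_k\ge0$ and $|p|\lesssim\bar A$. Suppose that $|\partial_Ys_k|$ is comparable to one, and that $\partial_ts_k-1$ and $\partial_Y^2s_k$ are small. If $Z\le0$ initially and $Z\le e^{C\Lambda}$ on the sides, then for $|Y|\le\rho/2$,
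\[
Z\lesssim E\tau+\sum_k\int F_k\,ds+e^{-\Lambda^2/8},
\]
each integral being over the range of $s_k$.
\end{lemma}

\begin{proof}
Extend $F_k$ by zero. Define $\Xi_k\ge0$ by $\Xi_k(-\infty)=0$ and $\Xi_k'(s)=\int_s^\infty e^{-c(s'-s)}F_k(s')\,ds'$. Then $\Xi_k''=c\,\Xi_k'-F_k$ and $\Xi_k\le c^{-1}\int F_k$. For $c$ small, the operator applied to $\Xi_k(s_k)$ is $\gtrsim F_k(s_k)$. A multiple of $\cosh(\bar AY)e^{C\bar A^2t}$ takes care of the sides, since $\bar A\rho=\Lambda^2\bar A^2\tau\ge\Lambda^2$. Apply the maximum principle.
\end{proof}

Since $|G_q|\lesssim\sum_kh_{k,q}^2(t-\gamma_ky)$, Lemmas \ref{moduli} and \ref{compare} have the following consequence. \emph{The scales $q\le q_1$ in \eqref{nf} contribute at most $C\tau b(q_1)^2$ to any such comparison.}

\section{Cancellation by phase mixing}

Call $(q,w)$ \emph{admissible} if
\[
\theta^{30}/A\le q\le\theta^{-30}\ell,\qquad\theta^{30}\le\frac{wA}{\kappa q}\le\theta^{-30}.
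\]
In this section $(q,w)$ is admissible and $b=b(q)$. Then Lemma \ref{random} applies, and $b\ge\theta^8A^{5/4}$. Consequently
\begin{equation}\label{negl}
\Lambda^C\big(A^3+A^4q+A^2q/w\big)\le\sigma^{1/2}Ab .
\end{equation}
By \eqref{HJ} and Lemma \ref{moduli}, the root mean square of $D_ju_{j,q}$ on intervals of length at least $\ell$ is $\lesssim(A/q+q^{-2})b+\Lambda^CA^3$. Hence, on such intervals,
\begin{equation}\label{slow}
w\,\big(\avg|D_ju_{j,q}|^2\big)^{1/2}\lesssim\kappa^{9/10}b,
\end{equation}
and likewise for $U_{j,q}$.

Let $\chi(x)$ be a cutoff at scale $w$, equal to one for $|x-x_0|\le C_*w$, with $C_*$ a large constant. Define the \emph{coherent energy}
\[
\cC[g](x_0,t)=\sup_{|\Xi|\le\kappa^{-7}/w}\ \frac1w\int_\Xi|\widehat{\chi g}(\xi,t)|^2\,d\xi ,
\]
where $\Xi\subset\R$ is measurable. Its square root is a seminorm, bounded by the local root mean square. Moreover,
\begin{equation}\label{CU}
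\cC[U_{j,q}]\lesssim\kappa b^2 .
\end{equation}
For $q\le\kappa^4\ell$ this follows from $\avg U_{j,q}^2\lesssim A^2q/\ell$. For larger $q$ it follows from Lemma \ref{random}(i).

The next lemma says that only coherent energy resonates.

\begin{lemma}\label{conv}
For distinct $i,k,l$ and $\rho\le\theta^{-30}q$,
\[
\avg_{|x-x_0|\le w}\ \sup_{|x'-x|\le\rho}\big|\langle u_{k,q}u_{l,q}\rangle_i(x',t)\big|\lesssim\cC[u_{k,q}](x_0,t)+\cC[u_{l,q}](x_0,t)+\kappa^{1/2}b^2 .
\]
\end{lemma}

\begin{proof}
Let $z_k=\chi u_{k,q}(\cdot,t)$ and $a_k'=a_k-a_i$. Move each factor to time $t$ along its own characteristics. By \eqref{slow} and the Cauchy--Schwarz inequality, for $|x-x_0|\le3w$,
\begin{gather*}
\langle u_{k,q}u_{l,q}\rangle_i=T(z_k,z_l)+O(\kappa^{9/10}b^2),\\
T(g,g')(x):=\int\eta_w(s)\,g(x+a_k's)\,g'(x+a_l's)\,ds .
\end{gather*}
Clearly $\|T(g,g')\|_\infty\lesssim w^{-1}\|g\|_2\|g'\|_2$. Since $a_k',a_l'$ are distinct and nonzero, Schur's test on the Fourier side gives $\|T(g,g')\|_2\lesssim w^{-1}\|\hat g\|_\infty\|g'\|_2$, and symmetrically.

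Split $z_k=z_k^\sharp+z_k^\flat$, where $\hat z_k^\sharp$ is the restriction of $\hat z_k$ to $\{|\hat z_k|\ge\kappa^3wb\}$. This set has measure $\lesssim\kappa^{-6}/w$. So $T(z_k^\sharp,z_l^\sharp)$ is bounded pointwise by the two coherent energies, and the other terms have $L^2$ norm $\lesssim\kappa^3b^2\sqrt w$.

Let $D$ be the excess of $|\langle u_{k,q}u_{l,q}\rangle_i|$ over a large multiple of the claimed bound. Then $\int D^2\lesssim\kappa^6b^4w$. By Lemma \ref{moduli}(iii), $D\lesssim b^2$ and $|D_x|\lesssim b^2/q$. Thus the supremum of $D^3$ over an interval is at most $Cb^2/q$ times the integral of $D^2$ over that interval enlarged by $q$. Its average over intervals of length $2\rho$ is $\lesssim(1+\rho/q)\kappa^6b^6\le\kappa^5b^6$.
\end{proof}

\begin{proposition}[Phase mixing]\label{mixing}
Let $q\le\nu^8\ell$ and $W=q/(\nu^2A)$, and let $u_{j,q}$ be formed with a double kernel. Let $\cE$ be the mean of $|e|^2$ over the tube $|x-x_0-a_j(t-t_0)|\le Cw$, $t_0-3W\le t\le t_0$. Then
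\[
\frac1W\int_{t_0-W}^{t_0}\cC[u_{j,q}](x_0+a_j(t-t_0),t)\,dt\la\nu\min\{b^2,\cE\}+\kappa^{1/2}b^2 .
\]
\end{proposition}

\begin{proof}
We work in the coordinate $y=x-x_0-a_j(t-t_0)$ and treat two cases together.
\begin{itemize}
\item Case 1: $g=u_j$, $\varpi=\langle\avg_{|r|\le Cq}|\Delta_ru_j|\rangle_j$ and $E=b^2$.
\item Case 2: $g=e_j$, $\varpi=\langle\avg_{|r|\le Cq}|e_j(\cdot+r)|\rangle_j$ and $E=\cE$.
\end{itemize}
Set $z=\langle g_q\rangle_j$. Then $|z|\lesssim\varpi$ and $\avg\varpi^2\lesssim E$. For every constant $s$,
\begin{equation}\label{zeq}
z_t+sz_y-\mu_jz_{yy}=-\partial_y(F_s+\bar g),
\end{equation}
where
\[
\bar g=\Big\langle\zeta_q*\Big(\sum_{(k,l)\ne(j,j)}\beta^j_{kl}u_ku_l-r_j\Big)\Big\rangle_j .
\]
In Case 1, $F_s=\langle\zeta_q*\frac12(u_j-s)^2\rangle_j$. In Case 2, $F_s=\langle\zeta_q*((\frac12(u_j+U_j)-s)e_j)\rangle_j$. In both cases $|F_s|\lesssim\varpi\sup(|u_j-s|+|U_j-s|)$, the supremum being over the points involved in the averages.

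\emph{Step 1: the other families.} Use \eqref{frozen} on a $j$-line through the point considered. A term $\zeta_q*h_k^2(t-\gamma_ky)$ is the time derivative of a function of size $A^2q$, so its time average is $O(A^2q/w)$. By \eqref{factor}, a term $u_ku_l$ with $j,k,l$ distinct gives $\langle u_{k,q}u_{l,q}\rangle_j$, with the same error. In a term $u_ju_k$, shift the time by $O(q)$ under the integral. This gives $\langle h_ku_{j,q}\rangle_j$ up to $O^*(A^2q/w+A^4q)$. By \eqref{slow} and \eqref{mean}, that expression has root mean square $\lesssim\kappa^{9/10}Ab$.

In view of \eqref{negl}, $\bar g$ is a combination of terms $\langle u_{k,q}u_{l,q}\rangle_j$, up to a remainder of root mean square $\lesssim\kappa^{9/10}Ab$. These terms are bounded by $Cb^2\lesssim\nu^4A^2$. By Lemma \ref{conv} and \eqref{CU}, their mean absolute value is $\lesssim E+\kappa^{1/2}b^2$. Hence
\begin{equation}\label{Omega}
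\Omega:=\varpi+\frac{|\bar g|}{\nu A}\qquad\text{satisfies}\qquad\avg\Omega^2\lesssim E+\kappa^{1/2}b^2 .
\end{equation}

\emph{Step 2: a fixed set of frequencies.} Choose nearly optimal sets $\Xi$ at times spaced by $w$. There are at most $\kappa^{-2}$ such times, so the union $\Xi$ has measure at most $\kappa^{-9}/w$. Multiply $\chi$ by a time cutoff equal to one on $[t_0-W,t_0]$ and vanishing for $t\le t_0-2W$. By \eqref{slow} and \eqref{CU}, it suffices to prove
\begin{equation}\label{goal}
\int^{t_0}\!\!\int_\Xi|\widehat{\chi z}|^2\,d\xi\,dt\la\nu\iint\Omega^2\,dy\,dt .
\end{equation}
Since the kernel is double, $z=q\,\partial_yz'$ with $|z'|\lesssim\varpi$. The frequencies $|\xi|\le\nu/q$ therefore contribute $O(\nu^2)\iint\Omega^2$. We remove them from $\Xi$.

\emph{Step 3: the viscous range $Aq\le\nu^2$.} Take $s=0$ in \eqref{zeq}. Then $(\partial_t-\mu_j\partial_y^2)(\chi z)=\partial_yH^1+H^2$, with $|H^1|\lesssim A\Omega$ and $|H^2|\lesssim\Omega/W$. On $\Xi$ we have $A/|\xi|\le\nu$ and $1/(W\xi^2)\le\nu^2$. Young's inequality in time gives \eqref{goal}.

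\emph{Step 4: the range $Aq>\nu^2$.} Now $A\ell\ge\nu^{-6}$, which forces $t\ge\sigma^{-4}$. Use the partition $\pi_m,\pi_*$ formed at time $t_0$. It satisfies $|\partial_y^k\pi_m|\lesssim(\nu^5\ell)^{-k}$ for $k=1,2$.

We claim that $u_j$ and $U_j$ equal $m\nu A+O(\nu A)$ within distance $Cq$ of the support of $\pi_m$, for $t_0-3W\le t\le t_0$. Indeed, by (B2),
\[
(\varrho_{\ell_1}*u_j)(y+2\ell_1)-b(4\ell_1)\le u_j(y')\le(\varrho_{\ell_1}*u_j)(y-2\ell_1)+b(4\ell_1)
\]
for $|y'-y|\le Cq$, and $b(\ell_1)=\nu A$. By (B3), and since $D_j\Phi_j=O^*(A^2)$, the two averages differ from $X_\pm(y)$ by $O^*((\theta^{1/20}A\ell+A^2W)/\ell_1)$. This is at most $\nu A$, because $W\le\nu^6t$. The argument for $U_j$ is the same.

Put $z_m=\pi_m\chi z$ and take $s=m\nu A$ in \eqref{zeq}. We obtain
\[
(\partial_t+m\nu A\,\partial_y-\mu_j\partial_y^2)z_m=\partial_yH^1_m+H^2_m,\qquad|H^1_m|\lesssim\nu A\Omega,\quad|H^2_m|\lesssim\Omega/W,
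\]
where $H_m^1,H_m^2$ are supported in the support of $\pi_m\chi$. The commutators obey these bounds because $A\ell\ge\nu^{-6}$ and $W\le\nu^6t$.

For $\xi\in\Xi$, set $\gamma=\nu A|\xi|\ge1/W$. Then
\[
(\partial_t+im\nu A\xi+\mu_j\xi^2+\gamma)\hat z_m=\gamma\mathcal H_m,\qquad|\mathcal H_m|\le|\hat z_m|+\frac{|\hat H^1_m|}{\nu A}+W|\hat H^2_m| .
\]
Set $\mathcal H_m=0$ for $t>t_0$, which does not affect earlier times, and take the Fourier transform in time. The multipliers satisfy
\[
\sum_m\frac{\gamma^2}{(\omega+m\nu A\xi)^2+\gamma^2}\lesssim1
\]
uniformly in the time frequency $\omega$. The Cauchy--Schwarz inequality in $m$ gives
\begin{equation}\label{va}
\int^{t_0}\Big|\sum_m\hat z_m\Big|^2dt\lesssim\sum_m\int^{t_0}|\mathcal H_m|^2\,dt .
\end{equation}

It remains to integrate over $\Xi$. Let $P_\Xi$ be the Fourier projection. Let $h$ be supported in the support of $\pi_m\chi$, and let $\tilde\chi$ be a spatial cutoff equal to one on the support of $\chi$. By Lemma \ref{random}(iii),
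\[
\|P_\Xi h\|_2^2\le\|P_\Xi\,\tilde\chi g_m\,P_\Xi\|\,\|h\|_2^2\lesssim\big(\Lambda^C\nu+|\Xi|\sigma^{1/3}w\big)\|h\|_2^2\la\nu\|h\|_2^2 .
\]
Apply this to $z_m$, $H_m^1$ and $H_m^2$ in \eqref{va}. The supports have bounded overlap. The same inequality, with $g_*$, applies directly to $\pi_*\chi z$. This proves \eqref{goal}, and \eqref{Omega} completes the proof.
\end{proof}

A parallelogram with both sides at least $W$ is covered by such tubes, with bounded enlargement and without using later times. So the estimate also holds for averages over such parallelograms.

\section{Nonlinear iteration}

Until the final proof we consider $\theta^6\sigma^{-4}\le t\le T$.

\subsection{Small scales}

\begin{lemma}\label{gain}
Let $1\le q\le\nu^{21}\ell$. Let $S$ be a segment of a $k$-line, $k\ne i$, of duration between $\max\{\ell,q/(\nu^4A)\}$ and $t/4$. Then $\avg_S|\Delta_qu_i|^2\la\nu^{1/24}b(q)^2$.
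\end{lemma}

\begin{proof}
For $q\le\nu/A$, use Lemma \ref{moduli}(ii) and (iii). For larger $q$, use (i) and (iii), noting that $(\Delta_qu_i)_+^2\le b(q)(\Delta_qu_i)_+$. The terms of (i) with $2^k>1/\nu$ sum to $O(\nu^{1/4}b(q))$. It therefore suffices to prove
\begin{equation}\label{L1}
\avg_{(x,t)\in S}\ \avg_{[x-4\ell,x+4\ell]}(\Delta_qu_i(\cdot,t))_+\la\nu^{1/24}b(q)
\end{equation}
for $\nu/A\le q\le\nu^{20}\ell$ and segments of duration at least $q/(\nu^3A)$.

Write $b=b(q)\le\nu^5A$, and take $\tau=\nu^{-1/6}q/b$ and $w=\kappa q/A$. Then $\tau\ge A^{-2}$ and $q\ll\rho\le\ell$. Cover each interval in \eqref{L1} by central parts of strips that end at its time. In each strip, the error in \eqref{nf} is $\lesssim\sigma^{1/3}b^2$, by \eqref{blow} and because $\rho/\ell=\Lambda^2\nu^{-1/6}(q/\ell)^{3/4}$.

Replace $G_{q'}$ by $\bar G_{q'}$ for $q'\ge\nu q$, and include the correctors in $\tilde\phi$. By \eqref{moll}, this costs at most $\kappa^{1/2}b^2$ in the equation and $\kappa^{1/2}b^2/A$ in the slope. Put $\bar G=\int_{\nu q}^Q\bar G_{q'}\,dq'/q'$. Extend $\bar G$ and the initial value of $\tilde\phi$ to be continuous and independent of $Y$ on each side of $|Y|\le\rho$. With this initial value, let $\Psi$ solve
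\[
\Psi_t+\tfrac12\Psi_Y^2-\mu_i\Psi_{YY}=-\bar G
\]
on the line. By \eqref{moll}, $|\Psi_Y|\lesssim A+\tau\nu^{-1/2}b^2/q\lesssim A$. The difference $\tilde\phi-\Psi$ solves a linear equation to which Lemma \ref{compare} applies. Hence, for $|Y|\le\rho/2$,
\begin{equation}\label{Psi}
|\tilde\phi-\Psi|\lesssim\tau\,b(\nu q)^2=\nu^{1/3}qb .
\end{equation}
Let $V$ solve the unforced Burgers equation with the same initial value as $\Psi_Y$. At the final time, Oleinik's inequality and $L^1$ contraction give
\begin{equation}\label{OK}
V_Y\le1/\tau,\qquad\|\Psi_Y-V\|_{L^1}\le\int_J\int_{|Y|\le\rho}|\partial_Y\bar G| .
\end{equation}

Let $r=\nu^{1/6}q$. By (B2),
\begin{equation}\label{slopes}
\Delta_qu_i(x)\le2b(r)+\avg_{[x+q-r,x+q]}u_i-\avg_{[x,x+r]}u_i .
\end{equation}
The correctors and the change of variable alter these slopes by less than $\nu b$. By \eqref{Psi} and \eqref{OK}, the mean of $(\Delta_qu_i)_+$ over the central part of the strip is
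\[
\lesssim b(r)+\frac q\tau+\frac{\nu^{1/3}qb}r+\tau\avg_{\rm strip}|\partial_y\bar G|\lesssim\nu^{1/24}b+\tau\avg_{\rm strip}|\partial_y\bar G| .
\]

By \eqref{moll}, the scales $q'\ge q/\nu$ contribute $\lesssim\nu^{1/2}b^2/q$ to $\partial_y\bar G$. For $\nu q\le q'\le q/\nu$, the pair $(q',w)$ is admissible and $q'\le\nu^8\ell$. As $(x,t)$ runs through $S$, the strips sweep out a parallelogram whose sides exceed $q/(\nu^3A)\ge q'/(\nu^2A)$. By Lemma \ref{conv} and Proposition \ref{mixing}, the mean of $|\partial_y\bar G_{q'}|$ over it is $\la\nu b(q')^2/q'\le\nu^{1/2}b^2/q$. Since $\tau\nu^{1/2}b^2/q=\nu^{1/3}b$, we obtain \eqref{L1}.
\end{proof}

\begin{lemma}\label{onesided}
For $0<q\le\nu^{24}\ell$, we have $\Delta_qu_i\le b(q)/2$.
\end{lemma}

\begin{proof}
We show that in this range
\begin{equation}\label{second}
\phi_i(x+q)-2\phi_i(x)+\phi_i(x-q)\lesssim q\,b(q)/\Lambda .
\end{equation}
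This suffices. Take $r=q/4096$ in \eqref{slopes}. Then $2b(r)=b(q)/4$, and the difference of averages is a sum of $4095$ second differences at scale $r$, divided by $r$.

Write $b=b(q)$. Since $|\partial_xu_i|\le\Lambda^CA^2$, \eqref{second} is trivial if $q\le\Lambda^{-C-1}b/A^2$. Otherwise $q\ge1$, and $\tau=\nu^{-1/48}q/b$ exceeds both $A^{-2}$ and $q/(\nu^6A)$. In the strip of duration $\tau$ ending at the point considered, let $r(t)$ increase linearly from $0$ to $q$, and put
\[
Z=\tilde\phi(Y+r,t)-2\tilde\phi(Y,t)+\tilde\phi(Y-r,t).
\]
Let $d_\pm=\tilde\phi_Y(Y\pm r)-\tilde\phi_Y(Y)$. Then $\dot r(d_+-d_-)-\frac12(d_+^2+d_-^2)\le\dot r^2$. So \eqref{nf} gives
\[
Z_t+\tilde\phi_YZ_Y-\mu_iZ_{YY}\le\frac{q^2}{\tau^2}+C\sigma^{1/3}b^2+\int_1^Q\big|G_{q'}(Y+r)-2G_{q'}(Y)+G_{q'}(Y-r)\big|\frac{dq'}{q'} .
\]
For $q'\le q$, bound each of the three terms by $C\sum_kh_{k,q'}^2$ at its own argument. For $q'>q$, the mean value theorem bounds their sum by
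\[
C\frac q{q'}\sum_k\ \avg_{|r'|\le Cq'}|\Delta_{r'}h_k|^2(t-\gamma_ky).
\]
These are sources of the form allowed in Lemma \ref{compare}. Their integrals in time are $\lesssim\tau\min\{1,q/q'\}\,b(q')^2$ by Lemma \ref{moduli}. For $q'\le q/(C\nu)$, Lemma \ref{gain} improves this by a factor $\Lambda^C\nu^{1/24}$. Increments shorter than one, and the part of $h_k$ beyond the final time, contribute less than this. Thus
\[
Z\la q^2/\tau+\tau b^2\big(\nu^{1/24}+\nu^{1/2}\big)\lesssim\nu^{1/48}qb .
\]
Returning from $\tilde\phi$ to $\phi_i$ costs $O^*(A^2q)$, which is smaller by \eqref{blow}. This proves \eqref{second}.
\end{proof}

\subsection{Large scales}

\begin{lemma}\label{large}
We have $o\la\theta^{1/12}A\ell$, and the left side of (B4) is $\la\nu\theta A^2$.
\end{lemma}

\begin{proof}
Use strips ending at $(x_0,t)$ with $J=[t',t]$, where $t'=\theta^6t$. Here $A,\ell$ refer to time $t$. For $s\in J$ we have $A(s)\le\bar A\lesssim\theta^{-3}A$ and $\ell(s)\gtrsim\theta^4\ell$. Also $\rho\le\theta^{-4}\ell$.

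\emph{Step 1: reduction to the resonant terms.} The error in \eqref{nf} is less than $\theta^2A^2$. For $q\le q_0:=\theta^{20}\ell$ we have $b(q)^2\lesssim\theta^2A^2$ throughout $J$. For $q\ge q_1:=\theta^{-2}\ell$, \eqref{mean} gives $|G_q|\la A^2\ell/q$. For $q_0\le q\le q_1$, replace $G_q$ by $\bar G_q$ with $w=\kappa t$, and include the correctors in $\tilde\phi$. The pair $(q,w)$ is admissible throughout $J$. By \eqref{moll}, the cost is at most $\kappa^{1/2}A^2$ in the equation and $\kappa^{1/2}A$ in the slope. Put
\[
\cP(x_0)=\int_{q_0}^{q_1}\int_{t'}^t\sup_{|y|\le2\rho}|\bar G_q|\,ds\,\frac{dq}q,\qquad\cP'=\cP+\theta^2A\ell .
\]

Let $\tilde\eps(Y,s)=\tilde\phi(Y,s)-\Phi_i(Y,s)$, with $\Phi_i$ written in the moving coordinate. Then
\begin{equation}\label{epseq}
\tilde\eps_s+U_i\tilde\eps_Y+\tfrac12\tilde\eps_Y^2-\mu_i\tilde\eps_{YY}
\end{equation}
equals the modified right side of \eqref{nf}. At each time, $\tilde\eps-\eps_i$ has oscillation less than $\theta^2A\ell$ across the strip, by the bounds on $H$ and on the correctors. By \eqref{crude}, $|\eps_i(t')|\la\theta^2A\ell$. Subtract a constant from $\tilde\phi$ so that $|\tilde\eps(t')|\la\theta^2A\ell$. Lemma \ref{compare} then gives $|\tilde\eps|\la\cP'$ for $|Y|\le\rho/2$. In particular
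\begin{equation}\label{o}
\osc_{|y|\le C\ell}\eps_i(\cdot,s)\la\cP'\qquad\text{for }t/2\le s\le t .
\end{equation}

Convexity turns this into a strong estimate. Multiply \eqref{epseq} by a nonnegative cutoff in $Y$ of width $C\ell$, and integrate over $[t/2,t]$. Integrate by parts in all terms except $\tilde\eps_Y^2$, recalling that $U_i$ has variation $O(A)$ on the support. We get $\avg\tilde\eps_Y^2\la\cP'/t$. The shift by $H$ changes $U_i$ by $O^*(\sigma^{1/2}A^2)$ in mean square. Hence
\begin{equation}\label{e}
\avg_{|y|\le\ell,\ t/2\le s\le t}e_i^2\la\cP'/t .
\end{equation}
Since $A\ell=A^2t$, it remains to prove
\begin{equation}\label{P}
\sup_{x_0}\cP\la\theta^{1/12}A^2t,\qquad\avg_{|x_0-x|\le Ct}\cP\la\nu\theta A^2t .
\end{equation}
There are $O(\Lambda^2)$ dyadic pairs $(q,s)$, and $A(s)^2s\lesssim A^2t$. We may therefore fix one dyadic time interval $[s/2,s]$ and one scale $q$. From now on $A,\ell,b$ refer to time $s$.

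\emph{Step 2: the uniform bound.} Write $u=U+e$ in $\langle u_{k,q}u_{l,q}\rangle_i$. The product of the two $U$ factors is negligible by Lemma \ref{random}(ii). By \eqref{frozen}, the other terms are controlled, uniformly across the strip, by $A$ times the root mean square of the $e_{k,q}$ along the axis.

To estimate the latter, move along $k$-lines within $[s/2,s]$. Using (B4) and $|D_ke_{k,q}|\la A^2/q$, we find
\[
\avg_{\rm axis}e_{k,q}^2\lesssim\avg_{\rm box}\big(e_{k,q}^2+s\,|e_{k,q}|\,|D_ke_{k,q}|\big)\la A^2\big(\theta+\theta^{1/2}\ell/q\big),
\]
where the box has sides comparable to $s$. By Lemma \ref{moduli}(iii), the same mean is $\lesssim A^2(q/\ell)^{1/2}$. The smaller of the two bounds is $\la\theta^{1/6}A^2$. This gives the first estimate in \eqref{P}.

\emph{Step 3: the averaged bound.} By Lemma \ref{conv}, we need only show that $\cC[u_{k,q}]$ has mean $\la\nu\theta A^2$ over boxes of side $s$. If $q\le\nu^8\ell$, this is Proposition \ref{mixing} combined with (B4). If $q>\nu^8\ell$, then $e_{k,q}=\zeta_q'*\eps_k$ is bounded by $C\nu^{-8}/\ell$ times a local mean of $o$. By (B3) and (B4), its mean square is
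\[
\lesssim\nu^{-16}\theta^{1/20}\theta A^2\le\nu\theta A^2 .
\]
We conclude by \eqref{CU}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We show that if (B1)--(B4) hold on $[0,T]$, then they hold there with their right sides multiplied by $3/4$. The second part of (B1) is improved by Proposition \ref{reduction}. So is the first part, for $t\le\Lambda^{-C_0}\sigma^{-4}$.

Suppose that $\sigma^{-3}\le t\le\theta^6\sigma^{-4}$. Then $\alpha\le\theta^{3/2}A$ and $A\ell\lesssim\Lambda^4$. The bounds $|u_j|+|U_j|\lesssim\alpha$ and $|\partial_xu_j|\la\alpha A$ improve (B2)--(B4) directly.

Now let $t\ge\theta^6\sigma^{-4}$. Lemma \ref{large} improves (B3) and (B4), and Lemma \ref{onesided} improves (B2) for $q\le\nu^{24}\ell$. For $\nu^{24}\ell\le q\le\ell$, take $r=q/4096$ in \eqref{slopes}. By \eqref{U} and (B3),
\[
\Delta_qu_j\le\tfrac14b(q)+\min\{q/t,\,CA/\Lambda\}+C\nu^{26}A\le\tfrac12b(q).
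\]
Finally, by (B2), $u_j(x)$ lies between its means over $[x,x+\ell_1]$ and $[x-\ell_1,x]$, up to $b(\ell_1)=\nu A$. By \eqref{U} and (B3), this gives $|u_j|\lesssim\alpha/\Lambda+\nu A$. For $t\ge\Lambda^{-C_0}\sigma^{-4}$ we have $A\la\alpha$, so the first part of (B1) is improved as well.

At $t=0$, (B1) holds with room to spare by \eqref{init}. Short-time parabolic theory with logarithmic weights continues the solution and $\psi$, and makes the weighted norms in (B1) continuous in time. On bounded time intervals, (B2)--(B4) concern a compact set of $x$, and (B2) is automatic for very small $q$. By continuous induction, all four hypotheses hold for every $T$. Proposition \ref{reduction} and \eqref{v} then give \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (B4), \eqref{v} and Proposition \ref{reduction}, the mean square error is $\lesssim\theta A^2$. Apply Lemma \ref{random}(iii) with $m=0$, evaluating the Fourier transform at zero. It shows that $|X_-|\ge\nu A$ on at least half of every window. Hence $\avg_RU_j^2\gtrsim\nu^2A^2\ge\sigma^2t^{-2/3}$, and the relative error is $\lesssim\theta/\nu^2=\sigma^{c_1}$. The pairs $(V_j,d_j)$ are independent because $\int_0^1V_j=\mathbf c_j+d_j\bar\cM$ and the $p_j$ are independent.
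\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In Section \ref{s:red}, take $\psi=0$ and $d_j=0$. Let $p_j$ and $\tilde p_j$ be the right and left eigenvectors of $df(\bar u)$, so that $\lambda_j(\xi)=-ia_j\xi-\xi^2$. Proposition \ref{reduction} holds with $\beta^i_{kl}=\frac12\tilde p_i\cdot d^2f(\bar u)(p_k,p_l)$. The remaining sections use only that proposition and the Duhamel bounds \eqref{crude}, and apply unchanged.
\end{proof}

\end{document}
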